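\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}

\title{Forbidden subdigraphs of comparability digraphs:\\ An analogue of Gallai's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallai found the minimal forbidden induced subgraphs of comparability graphs. Gao, Huang and Xu asked for the corresponding lists for comparability digraphs and for semicomplete comparability digraphs. We solve the semicomplete problem up to finitely many digraphs. A semicomplete digraph with at least 34 vertices is a minimal forbidden subdigraph if and only if its complement belongs to one of three explicit families, which we call holes, tents and closed zigzags. The main tool is a Cut Lemma, which glues together orientations of two proper subdigraphs. The proof does not use Gallai's list. For general digraphs we show that the minimal forbidden subdigraphs are universal: every comparability digraph with $n$ vertices is an induced subdigraph of one with at most $2n+5$ vertices.
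\end{abstract}

\section{Introduction}

Several classical graph classes have explicit lists of minimal forbidden induced subgraphs. Lekkerkerker and Boland \cite{lb} found the list for interval graphs, and Gallai \cite{gallai} found the list for comparability graphs. Gallai's theorem in turn yields the minimal posets of dimension three, determined by Kelly \cite{kelly} and by Trotter and Moore \cite{tm}. Less is known about digraph analogues of such classes. For chordal digraphs, lists have been obtained within semicomplete digraphs \cite{mt} and within some larger classes \cite{hy}. In this paper, we study the digraph analogue of Gallai's theorem.

A {\em comparability ordering} of a digraph $D$ is a linear ordering of its vertices such that, whenever $xy$ and $yz$ are arcs and $y$ lies between $x$ and $z$, the arc $xz$ is present. A digraph with such an ordering is a {\em comparability digraph}. A {\em minimal forbidden subdigraph} is a non-comparability digraph all of whose proper induced subdigraphs are comparability digraphs.

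Comparability digraphs were introduced by Gao, Huang and Xu \cite{ghx}. They paid special attention to {\em semicomplete} digraphs, in which any two vertices are joined by one or two arcs. They characterized semicomplete comparability digraphs by implication classes and gave a polynomial time recognition algorithm. They also posed the problem of finding all minimal forbidden subdigraphs, both for semicomplete digraphs and in general.

The semicomplete problem extends two classical ones. The graphs formed by the symmetric arcs of semicomplete comparability digraphs are exactly the comparability graphs \cite{ghx}. Moreover, the complement of a strict partial order is a semicomplete digraph. By the theorem of Dushnik and Miller \cite{dm}, it is a comparability digraph exactly when the order has dimension at most two. Thus the semicomplete list contains the list of Kelly, Trotter and Moore.

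We determine all semicomplete minimal forbidden subdigraphs with at least 34 vertices (see Theorem~\ref{main}). They fall into three families. Each member consists of a long thread and at most three further vertices, where the thread is either an induced path of the complement or a directed path without forward chords. The families include the infinite families of Gallai and of Kelly, Trotter and Moore. They also include new digraphs, among them some whose symmetric arcs merely form disjoint paths. We do not list the finitely many remaining digraphs, which have at most 33 vertices.

The general problem has a different answer. We prove that every comparability digraph is an induced subdigraph of a minimal forbidden subdigraph (see Theorem~\ref{universal}). So in general the minimal forbidden subdigraphs are no simpler than the class they describe.

Our proofs build on three earlier ideas. The first is Gallai's correspondence between implication classes and modules \cite{gallai}. We extend it to semicomplete digraphs by an argument modelled on the Triangle Lemma \cite{golumbic,ghx}. The second is the notion of a chain, due to Chudnovsky, Kim, Oum and Seymour \cite{ckos}. Brignall, Mandrick and Vatter \cite{bmv} recently used chains to reprove that prime graphs have at most two transitive orientations. The third is the gluing of unique representations of smaller structures, which is familiar from excluded-minor theorems for matroids, cf.\ \cite{ggk}.

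The paper is organized as follows. Section~\ref{modules} relates implication classes to modules. Section~\ref{families} describes the three families and proves that their members are minimal forbidden subdigraphs. In Section~\ref{cut} we prove the Cut Lemma and use it to find a thread. Section~\ref{char} shows that the three families contain every large semicomplete minimal forbidden subdigraph. Section~\ref{general} treats general digraphs, and Section~\ref{conclusion} contains remarks and open problems.

\section{Implication classes and modules}
\label{modules}

Let $D$ be a semicomplete digraph with vertex set $V$. We work with its complement $H$, in which $u\to v$ ($u$ {\em dominates} $v$) if $u\ne v$ and $uv$ is not an arc of $D$. Then $H$ is an oriented graph, and every oriented graph arises in this way. Let $H(u,v)$ be $1$ if $u\to v$, $-1$ if $v\to u$, and $0$ if $uv$ is a {\em non-edge}, that is, a pair of non-adjacent vertices. Paths, cycles and connectivity refer to the underlying graph unless we say ``directed''. {\em Acyclic} means without directed cycles. We identify a set of vertices with the oriented graph it induces.

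A vertex $w\notin\{u,v\}$ {\em avoids} the arc $u\to v$ if neither $u\to w$ nor $w\to v$. An ordering of $V$ is {\em good} if no vertex lies between the ends of an arc which it avoids. The good orderings of $H$ are exactly the comparability orderings of $D$. They remain good if we reverse the ordering or reverse all arcs. We call $H$ {\em good} if it has a good ordering and {\em bad} otherwise. An {\em obstruction} is a bad oriented graph whose proper induced subgraphs are good. Thus the obstructions are the complements of the semicomplete minimal forbidden subdigraphs.

When $w$ avoids $u\to v$, we say that the unordered pairs $wu$ and $wv$ are {\em linked}. Consider a function $\sigma$ with $\sigma(u,v)=-\sigma(v,u)\in\{1,-1\}$ for $u\neq v$. It {\em respects} this link if $\sigma(w,u)=\sigma(w,v)$, and it is a {\em signing} if it respects all links. A good ordering $\prec$ gives a signing, with $\sigma(u,v)=1$ when $u\prec v$. Links express the forcing relation of \cite{ghx}, and a signing exists exactly when no implication class of $D$ equals its inverse. So the characterization in \cite[Theorem 4.3]{ghx} reads as follows.

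\begin{thm}{\rm\cite{ghx}}\label{sign}
An oriented graph is good if and only if it has a signing. \qed
\end{thm}

\begin{prop}\label{basic}
The following hold in every good ordering.
\begin{enumerate}
\item[(a)] If $C$ is connected and $w\notin C$ has no neighbour in $C$, then $C$ lies on one side of $w$. More generally, $\sigma(w,\cdot)$ is constant on $C$ for every signing $\sigma$.
\item[(b)] If $a\to b\to c$ is an induced path, then $b$ lies between $a$ and $c$.
\item[(c)] Suppose that $v$ lies between $u$ and $u'$ and is adjacent to neither. If $H(z,u)=H(z,u')\neq0$, then $H(z,v)=H(z,u)$.
\end{enumerate}
\end{prop}
\pf In (a), $w$ avoids every arc of $C$. In (b), $a$ avoids $b\to c$ and $c$ avoids $a\to b$. In (c), $v$ lies between $z$ and one of $u,u'$, so it does not avoid the arc joining them. \qed

\medskip
An {\em asteroidal triple} consists of three vertices, any two of which lie in a connected set that contains neither the third nor any of its neighbours. By (a), a good oriented graph has no asteroidal triple.

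A vertex $v\notin X$ {\em splits} $X$ if $H(v,\cdot)$ is not constant on $X$. A {\em module} is a set which no vertex splits. We call $H$ {\em prime} if its only modules with at least two vertices equal $V$.

\begin{prop}\label{subst}
Let $M$ be a module and $m\in M$. If a good ordering of $M$ is inserted in place of $m$ in a good ordering of $(V\setminus M)\cup\{m\}$, the result is good. In particular, every obstruction is prime.
\end{prop}
\pf Only triples with exactly two vertices in $M$ need checking. In such a triple, only the vertex outside $M$ can avoid an arc, and it does not lie between the other two. \qed

\medskip
Let $X^{(0)}=X$, and let $X^{(j+1)}$ consist of $X^{(j)}$ and all vertices which split it. The union of these sets is the smallest module containing $X$, called the {\em closure} of $X$. A vertex of $X^{(i)}\setminus X^{(i-1)}$, where $i\ge2$, splits $X^{(i-1)}$ but not $X^{(i-2)}$. Hence for each $v\in X^{(j)}\setminus X^{(j-1)}$ there are vertices $v_1,\dots,v_j=v$, with $v_i\in X^{(i)}\setminus X^{(i-1)}$, such that
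\[H(v_i,v_{i-1})\ne H(v_i,x)\qquad\mbox{for all } i\geq 2 \mbox{ and } x\in X.\]
We call this sequence a {\em chain} from $X$ to $v$. The closure of $X$ in any set containing $X$ and the chain contains $v$.

In an acyclic oriented graph, only two kinds of triples carry links. If a triple induces exactly one arc, then its two non-edges are linked. If it induces a path $a\to b\to c$, then its links say that $\sigma(a,b)=\sigma(a,c)=\sigma(b,c)$. In both cases, if $uu'$ is linked to $uv$, then $v$ splits $uu'$ and is adjacent to $u'$.

The {\em classes} of a set $Y$ are the equivalence classes of pairs generated by the links within $Y$. The product of two signings of $Y$ is constant on each class. A signing remains a signing when it is negated on one class. A pair is {\em active} in $Y$ if it is a non-edge or an arc of an induced path $a\to b\to c$ in $Y$. Every linked pair is active.

\begin{lem}\label{rigid}
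Let $e,f$ be active pairs in an acyclic oriented graph. The vertices covered by the class of $e$ form the closure of $e$. Moreover, $e$ and $f$ are in the same class if and only if they have the same closure.
\end{lem}
\pf Let $I$ be the class of $e$, and let $M$ be the set it covers. Each link adds a vertex which splits the previous pair, so $M$ lies in the closure of $e$.

Suppose that $z\notin M$ splits $M$. The pairs of $I$ form a connected graph on $M$, so $z$ splits one of them. If $z$ splits a non-edge of $I$, then that non-edge is linked to a pair containing $z$, which is impossible. So $z$ splits an arc of an induced path $a\to b\to c$ whose pairs lie in $I$, and $z$ does not split $ac$. If $z$ is adjacent to neither $a$ nor $c$, then $z\to b\to c$ or $a\to b\to z$ is an induced path. Otherwise we may assume that $z$ dominates $a$ and $c$. By acyclicity $zb$ is then a non-edge, so $z\to a\to b$ is induced. In all cases $I$ covers $z$, a contradiction. This proves the first statement.

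It remains to show that distinct classes $I,J$ of active pairs cannot cover the same set $M$. Let $u$ be a source of $M$. It is not the middle of a directed path in $M$, so there are non-edges $uw\in I$ and $uv\in J$. As they are not linked, $vw$ is a non-edge. By symmetry assume that $vw\notin I$.

We claim that, for every $pq\in I$, both $vp$ and $vq$ are non-edges outside $I$. This holds for $uw$. Suppose that it holds for $pq$ and that $pq$ is linked to $pq'$. Then $q'$ is adjacent to $q$, so $q'\ne v$. Suppose that $v$ is adjacent to $q'$. If $pq'$ is a non-edge, then it is linked to $pv$. If it is not, then $q'$ is the middle of a directed path with ends $p,q$. In that case $v$, $q'$ and one of $p,q$ induce a directed path sharing an arc with it. Either way $vp$ or $vq$ lies in $I$, a contradiction. So $vq'$ is a non-edge. It is linked to $vq$ and hence lies outside $I$. The claim follows. It gives $v\notin M$, which is absurd. \qed

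\section{Three families of obstructions}
\label{families}

A {\em hole} is an oriented cycle of length at least five, or a directed cycle of length three or four.

\begin{prop}\label{holes}
Every hole is an obstruction. Every other obstruction is acyclic and contains no induced hole.
\end{prop}
\pf In a directed triangle every vertex avoids the opposite arc. In a directed cycle of length four, the first vertex of any ordering violates Proposition~\ref{basic}(b). In a signing of a longer cycle $v_0v_1\cdots$, we have $\sigma(v_i,v_{i+2})=\sigma(v_i,v_{i+3})=\sigma(v_{i+1},v_{i+3})$ for all $i$. Hence $\sigma(v_0,v_2)=\sigma(v_{-2},v_0)$, contrary to Proposition~\ref{basic}(a). So holes are bad. They are minimal because the natural ordering of an oriented path is good. Finally, a shortest directed cycle is an induced hole. \qed

\medskip
For the second family, take an arbitrarily oriented induced path $l,p_1,\dots,p_k,r$ with $k\ge3$, and a vertex $w$ with no neighbour on it. Let $P=\{w,p_1,\dots,p_k\}$. Choose $s,s'\in\{1,-1\}$ and add vertices $z,z'$, possibly equal, such that
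\begin{itemize}
\item $H(z,p)=s$ and $H(z',p)=s'$ for all $p\in P$;
\item $H(z,l)\ne s$ and $H(z',r)\neq s'$;
\item if $z\ne z'$, then $H(z,r)=s$ and $H(z',l)=s'$, while $H(z,z')$ is arbitrary.
\end{itemize}
Let $t$ be the number of arcs among the two pairs $zl$ and $z'r$. The result is a {\em tent} if it is acyclic and neither of the following holds:
\begin{enumerate}
\item[(i)] $z=z'$ and $t=2$;
\item[(ii)] $zz'$ is a non-edge, $s\ne s'$ and $t=1$.
\end{enumerate}

\begin{lem}\label{tents}
Every oriented graph $H$ constructed as above is bad. It is an obstruction if and only if it is a tent.
\end{lem}
\pf Let $p=p_2$. By Proposition~\ref{basic}(a), in any good ordering of $H$ or $H-w$ we may assume that $l\prec p\prec r$. In a good ordering of $H$, the vertex $w$ precedes or follows the whole path. Then $l$ or $r$ lies between $w$ and $p$, contrary to Proposition~\ref{basic}(c). So $H$ is bad.

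By symmetry assume that $s=1$, and that $l\to z$ if $t\geq1$. If $H$ is not acyclic, then it properly contains a hole. In cases (i) and (ii) we show that $H-w$ is bad. In case (i), Proposition~\ref{basic}(b) puts $z$ both between $l$ and $p$ and between $p$ and $r$. In case (ii), it gives $l\prec z\prec p\prec z'$. As $r$ has no neighbour in $\{p,z'\}$, we have $z'\prec r$. So $z'$ lies between the ends of $z\to r$ and is adjacent to neither, a contradiction.

Now let $H$ be a tent. If $t=2$ then $s'=-1$, since otherwise $l\to z\to r\to z'\to l$. So the following table covers all cases. In it $P_1$ is the first vertex of a list of vertices of $P$, and $P_2$ is the rest of the list.
\[
\begin{array}{l|l}
\mbox{case}&\mbox{ordering}\\ \hline
z=z',\ t=0& l,\ P_1,\ z,\ P_2,\ r\\
z=z',\ t=1& l,\ z,\ P_1,\ P_2,\ r\\
z\neq z',\ t=0,\ z,z'\mbox{ non-adjacent}& z',\ l,\ P_1,\ P_2,\ r,\ z\\
z\neq z',\ t=0,\ z,z'\mbox{ adjacent}& l,\ P_1,\ z',\ z,\ P_2,\ r\\
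z\neq z',\ t=1,\ s'=1& z',\ l,\ z,\ P_1,\ P_2,\ r\\
z\neq z',\ t=1,\ s'=-1,\ z\to z'& l,\ z,\ z',\ P_1,\ P_2,\ r\\
z\neq z',\ t=2,\ s'=-1& l,\ z,\ P_1,\ P_2,\ z',\ r
\end{array}
\]
For $H-w$ use the list $p_1,\dots,p_k$. For $H-p_i$ put $w$ in place of $p_i$. For $H-l$ put $w$ at the start of the list, and for $H-r$ put it at the end. In every case, a vertex $v$ between the ends of an arc either forms a transitive triangle with them, or satisfies $H(x,v)=H(x,y)$ for a suitable naming $x,y$ of the ends. So these orderings are good.

If $z\neq z'$, then $w,l,p_1,\dots,p_{k-1},z',p_k,r$ is a good ordering of $H-z$, and $H-z'$ is symmetric. If $z=z'$, then $H-z$ is a path together with an isolated vertex. \qed

\medskip
A {\em zigzag} is an acyclic oriented graph on vertices $u_1,\dots,u_k$ in which, for $i<j$, we have $u_i\to u_j$ exactly when $j\ge i+2$. In $D$ it is a directed path without forward chords. Each consecutive pair is a non-edge or a {\em back arc} $u_{i+1}\to u_i$. Acyclicity says that no two back arcs are consecutive.

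In a zigzag only triples of consecutive vertices carry links. These links force the signs to {\em alternate}:
\[\sigma(u_i,u_{i+1})=-\sigma(u_{i+1},u_{i+2}).\]
When this equation holds, some choice of $\sigma(u_i,u_{i+2})$ respects all links of the triple.

The third family is built from the {\em cores} in Table~\ref{cores}. Every core contains $l\to p\to r$, and in row 1 this is the whole core. In the other rows we add the arc $l\to r$ and vertices $z,z'$. The {\em kind} of the right end specifies the arcs between $z$ and $\{l,p,r\}$, and the kind of the left end does the same for $z'$:
\[
\begin{array}{c|c|c|c}
&\alpha&\beta&\gamma\\ \hline
\mbox{right end}& z\to r& r\to z& z\to l,\ z\to p\\
\mbox{left end}& l\to z'& z'\to l& r\to z',\ p\to z'
\end{array}
\]
When $z=z'$, this vertex has the arcs of both ends. The mirror images of the rows are also cores, with the same parity. They are obtained by reversing all arcs and exchanging $l$ with $r$ and $z$ with $z'$.

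\begin{table}[ht]
\[
\begin{array}{r|c|c|l|l|l}
&\mbox{right}&\mbox{left}& z\mbox{ and }z'&\mbox{good ordering}&\mbox{parity}\\ \hline
1&-&-&\mbox{absent}& l,p,r&\mbox{odd}\\
2&\alpha&\alpha& z=z'& l,p,r,z&\mbox{even}\\
3&\beta&\alpha& z=z'& l,p,r,z&\mbox{even}\\
4&\alpha&\alpha&\mbox{non-adjacent}& z',l,p,r,z&\mbox{odd}\\
5&\alpha&\alpha& z\to z'& l,p,r,z,z'&\mbox{even}\\
6&\beta&\alpha&\mbox{non-adjacent}& z',l,p,r,z&\mbox{odd}\\
7&\beta&\alpha& z\to z'& l,p,r,z,z'&\mbox{even}\\
8&\beta&\alpha& z'\to z& l,p,r,z',z&\mbox{even}\\
9&\beta&\beta&\mbox{non-adjacent}& z',l,p,r,z&\mbox{odd}\\
10&\alpha&\gamma&\mbox{non-adjacent}& z,l,p,r,z'&\mbox{even}\\
11&\alpha&\gamma& z\to z'& l,p,r,z,z'&\mbox{odd}\\
12&\beta&\gamma&\mbox{distinct, any adjacency}& l,p,r,z',z&\mbox{odd}\\
13&\gamma&\gamma&\mbox{non-adjacent or } z\to z'& z,l,p,r,z'&\mbox{odd}
\end{array}
\]
\caption{The cores, up to mirror image.}
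\label{cores}
\end{table}

Take a core and an integer $k\ge7$, and put $u_1=l$ and $u_k=r$. Replace $p$ by a zigzag $u_2,\dots,u_{k-1}$, whose vertices are joined to the rest as $p$ was. Then delete or reverse each of the arcs $l\to u_2$ and $u_{k-1}\to r$, without creating two consecutive back arcs. An end is {\em twisted} if its arc was reversed and it is not of kind $\alpha$. Let $d$ be the number of twisted ends. The result is a {\em closed zigzag} if $k+d$ has the parity given in Table~\ref{cores}.

For example, row 1 without back arcs gives the digraphs whose symmetric arcs form an odd cycle on $u_1,\dots,u_k$ and whose other arcs all point backwards.

\begin{lem}\label{zigzags}
An oriented graph $H$ constructed from a core as above is an obstruction if it is a closed zigzag, and is good otherwise.
\end{lem}
\pf Let $\rho$ be the signing of the core given by the ordering in the table. Put $r^*=z$ if the right end has kind $\alpha$, and $r^*=r$ otherwise. Define $l^*$ symmetrically. By inspection, the listed parity is odd exactly when $p$ lies between $l^*$ and $r^*$. Note also that $l,p,r$ are consecutive in each ordering.

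Call $u_2,\dots,u_{k-1}$ {\em inner}, and write $a=u_{k-1}$ and $b=u_{k-2}$. On pairs with at most one inner vertex, define $\sigma$ from $\rho$ by treating each inner vertex as $p$. We make the following exceptions, and the symmetric ones at the left end:
\begin{itemize}
\item $\sigma(a,r)=-\rho(p,r^*)$ if the right end is twisted, and $\sigma(a,r)=\rho(p,r^*)$ otherwise;
\item $\sigma(b,r)=\sigma(r,a)$ if the right end has kind $\alpha$ and $r\to a$.
\end{itemize}

We check the links in the triples which have at most two inner vertices. First take a triple containing neither $ar$ nor $lu_2$. If it has two inner vertices, then its third vertex does not split them, and any link is respected. Otherwise it is a copy of a triple of the core. The second exception does no harm here, because $pr$ is not active in a core whose right end has kind $\alpha$.

By symmetry, it remains to consider the triples $\{a,r,y\}$.
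\begin{itemize}
\item If $y=b$, the links are respected provided that $\sigma(b,a)=-\sigma(a,r)$. Indeed, when $r\to a$, the definitions give $\sigma(b,r)=\sigma(r,a)$.
\item If $y$ does not split $ar$, the only possible link is $\sigma(y,a)=\sigma(y,r)$, with $y$ adjacent to neither. It holds because $y$ avoids $p\to r$ in the core.
\item If $y=z$ has kind $\alpha$, the links require $\sigma(a,r)=\sigma(a,z)$, and also $\sigma(a,z)=\sigma(r,z)$ when $r\to a$. Both hold.
\item Otherwise $y=z$ has kind $\beta$ or $\gamma$, or $y=l$ in row 1. There is a link only when $ar$ is a non-edge. It holds because $p,r,y$ induce a directed path in the core.
\end{itemize}

Now fix $j$ with $2\le j\le k-1$. Let the signs of consecutive pairs alternate from $u_1u_2$ up to $u_{j-1}u_j$, and from $u_{k-1}u_k$ down to $u_ju_{j+1}$. Choose the signs of the other inner pairs so as to respect the links of every consecutive triple which alternates. The resulting function $\sigma_j$ respects all links, except possibly those in $\{u_{j-1},u_j,u_{j+1}\}$. This triple also alternates exactly when
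\[\rho(p,l^*)\,\rho(p,r^*)=(-1)^{k+d-1},\]
that is, when $k+d$ does not have the listed parity. In that case $H$ is good by Theorem~\ref{sign}.

Suppose that $k+d$ has the listed parity. The functions $\sigma_j$ show that every $H-u_i$ is good. In $H-z$, the pairs $ar$ and $br$ are linked only within $\{b,a,r\}$. Changing $\sigma_{k-1}$ on these two pairs therefore gives a signing of $H-z$. The case of $H-z'$ is symmetric.

Finally, consider $e=u_2u_3$ and $f=u_5u_6$, which are active in $H-u_4$. The closure of $f$ in $H-u_4$ contains $u_7,\dots,u_k$ in turn. It then contains the vertex $y=z$ (or $y=l$ in row 1), which splits $br$. Next $u_3$ splits $\{y,u_5\}$, and $u_2$ splits $\{u_3,u_5\}$. So the closure of $f$ contains $e$. Symmetrically, the closure of $e$ contains $l$, then $z'$ (or $r$ in row 1), and then $f$. By Lemma~\ref{rigid}, $e$ and $f$ are in the same class of $H-u_4$. Since $\sigma_4(u_2,u_3)=\sigma_4(u_5,u_6)$, every signing of $H-u_4$ satisfies this equation. It contradicts alternation, so $H$ is bad. \qed

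\section{The Cut Lemma for semicomplete digraphs}
\label{cut}

In this section $H$ is an acyclic obstruction. A set with at least two vertices is {\em solid} if it has no partition into nonempty sets $A,B$ such that $H$ is constant on $A\times B$. A solid set is connected and has at least three vertices. It remains solid when we add a vertex which splits it.

\begin{lem}[The Cut Lemma]\label{cutlemma}
Let $x,x'$ be adjacent vertices, and let $W\supseteq\{x,x'\}^{(1)}$. If $W^{(2)}\ne V$, then $W-x$ is not solid.
\end{lem}
\pf Suppose that $W-x$ is solid. Put $Y=W^{(1)}$ and $U=W^{(2)}$. Take a signing $\sigma$ of $U$ and a signing $\tau$ of $H-x$. We will glue them into a signing of $H$.

Every $v\notin W$ has $H(v,x)=H(v,x')$. Extend $\tau$ by putting $\tau(x,v)=\tau(x',v)$ for these $v$. Then $\tau$ respects the links in every triple which contains a vertex $v\notin Y$. This is clear if $x$ is not in the triple, or is its only vertex in $W$. The remaining triples are $\{x,u,v\}$ with $u\in W$. Since $v$ does not split $W$, such a triple carries a link only if $v$ has no neighbour in $W$. In that case $\tau(v,x)=\tau(v,x')=\tau(v,u)$, because $W-x$ is connected.

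Call a pair a {\em boundary pair} if it is not contained in $Y$ but is linked to a pair contained in $Y$. It suffices to make $\sigma$ and $\tau$ agree on the boundary pairs. For then the function equal to $\sigma$ inside $Y$ and to $\tau$ elsewhere is a signing of $H$, contrary to Theorem~\ref{sign}.

Let $e=uv$ be a boundary pair, with $v\notin Y$, linked to $uu'$. Put $T=\{u,u',v\}$. As $v$ splits $uu'$, we have $T\subseteq U$, and $u,u'$ are not both in $W$. Let $\bar e$ and $\bar T$ be obtained by replacing $x$, if present, by $x'$. Then $\bar T$ is a copy of $T$, so $\bar e$ is active in $U-x$.

We claim that $e$ and $\bar e$ are in the same class of $U$ and have the same sign under $\sigma$. We may assume that $e=xv$. If $e$ is a non-edge, it is linked to $\bar e$. Otherwise $T$ and $\bar T$ induce directed paths, and their non-edges are either equal or are the linked pairs $xu'$ and $x'u'$. This proves the claim. By definition, $e$ and $\bar e$ also have the same sign under $\tau$.

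Let $M$ be the closure of $\bar e$ in $U-x$. There are two cases.

Suppose that $M$ meets $W$. For $y\in (W-x)\setminus M$ and $m\in M$ we have $H(y,m)=H(y,v)$, and this value does not depend on $y$. Since $W-x$ is solid, it follows that $W-x\subseteq M$. The vertices outside $W$ do not split $xx'$. Hence $M$ contains $Y-x$, and then $M=U-x$.

Suppose that $M$ does not meet $W$. Then $x'$ does not split $M$, and so neither does $x$. Thus $M$ is a module of $U$. By Lemma~\ref{rigid}, the class of $\bar e$ in $U$ does not cover $x$, and so it is a class of $U-x$.

Now let $e,f$ be boundary pairs in the same class of $U$. Then $\bar e$ and $\bar f$ are in the same class of $U-x$. This is immediate if either of them falls under the second case, and follows from Lemma~\ref{rigid} otherwise. Both $\sigma$ and $\tau$ restrict to signings of $U-x$. So $\sigma\tau$ is constant on the boundary pairs of each class of $U$. Negating $\sigma$ on suitable classes makes $\sigma$ and $\tau$ agree on all boundary pairs. \qed

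\medskip
A {\em thread} is an induced path or an induced zigzag $Q=q_0,q_1,\dots,q_6$ such that no vertex outside $Q$ splits $Q^\circ=\{q_1,\dots,q_5\}$.

\begin{lem}\label{thread}
If $X^{(5)}\ne V$ for some solid set $X$, then $H$ contains a thread.
\end{lem}
\pf Write $X_j=X^{(j)}$ and $W=X_3$. These sets are solid. As $H$ is prime, $|X_2|\ge5$. Each $x\in X_2$ has a neighbour in $X_2$, so $W-x$ is not solid by the Cut Lemma. Hence either $x$ is a cut vertex of $W$, or $x$ is {\em dividing}, which means that $W-x$ has a partition $A_x,B_x$ in which every vertex of $A_x$ dominates every vertex of $B_x$. Fix such a partition for each dividing vertex.

We first show that only one of these types occurs in $X_2$. Let $x$ be a cut vertex and $y$ a dividing vertex. Then $x\ne y$. If $\{x\}$ is $A_y$ or $B_y$, then $x$ splits $W-x$ but not $W-x-y$. Otherwise $W-x-y$ is connected, so $W-x$ has exactly two components, one of which is $\{y\}$. In each alternative, either of $x,y$ determines the other. So if both types occurred, there would be at most two vertices of each type, contrary to $|X_2|\ge5$.

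Suppose that all vertices of $X_2$ are cut vertices of $W$. No block of $W$ contains three cut vertices. Otherwise their neighbours outside the block would give an asteroidal triple in the good set $W$.

A vertex of $W\setminus X_2$ with a neighbour in $X_1$ would be adjacent to all of $X_1$, which would put $X_1$ in one block. So all neighbours in $W$ of a vertex $x\in X_1$ lie in $X_2$ and are cut vertices. It follows that every edge of $W$ at $x$ is a bridge. If $x$ had three neighbours in $W$, each would have a further neighbour, and these three further vertices would form an asteroidal triple. Hence every vertex of $X_1$ has degree two in $W$. So $X_2$ is an induced path with interior $X_1$.

Suppose next that all vertices of $X_2$ are dividing. Let $s$ be a source and $t$ a sink of $W$ in $H$. Since $W$ is solid, it induces a strong subdigraph of $D$. Let $R$ be a shortest directed path from $s$ to $t$ in this subdigraph. Then $R$ is a zigzag of $H$. If $x\notin\{s,t\}$ is dividing, then $s\in A_x$ and $t\in B_x$, and $D$ has no arc from $A_x$ to $B_x$. So $x$ lies on $R$. Hence $X_2\subseteq R$. As $X_1$ is solid, it consists of consecutive vertices of $R$.

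If $s\in X_1$, then $t\in B_s$, and so $R-s\subseteq B_s$. A vertex of $A_s$ dominates the second vertex of $R$ but not $s$. It therefore splits $X_1$ and lies in $X_2\subseteq R$, a contradiction. So $s\notin X_1$, and symmetrically $t\notin X_1$. Hence $X_2$ is a zigzag with interior $X_1$.

In both cases $X$ consists of consecutive vertices of $X_2$. The two vertices next to this interval split $X$, so $|X_1|\ge5$. No vertex outside $X_2$ splits $X_1$. Thus any seven consecutive vertices of $X_2$ form a thread. \qed

\section{Characterization of semicomplete comparability digraphs}
\label{char}

In this section $H$ is an obstruction which is not a hole. We show that $H$ either contains a thread or is small, and that a thread determines $H$.

\begin{lem}\label{small}
If $H$ contains no thread, then $|V|\le33$.
\end{lem}
\pf By Lemma~\ref{thread}, $X^{(5)}=V$ for every solid set $X$.

We first show that $e^{(8)}=V$ for every pair $e=v_0v_1$. We may assume that $e^{(2)}\ne V$. As $H$ is prime, there is a chain $v_2,v_3,v_4$ from $e$. It suffices to find a solid subset of $\{v_0,\dots,v_4\}\subseteq e^{(3)}$. Suppose that there is none. Repeated partitioning then shows that, for $i=0,1$, the set $\{v_i,v_2,v_3,v_4\}$ has a module of size two. The chain conditions leave only two possibilities:
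\begin{itemize}
\item the module is $\{v_i,v_4\}$, so $H(v_3,v_4)=H(v_3,v_i)$ and $H(v_2,v_i)=H(v_2,v_4)$;
\item the module is $\{v_2,v_4\}$, so $H(v_3,v_4)=H(v_3,v_2)$ and $H(v_i,v_2)=H(v_i,v_4)$.
\end{itemize}
Since $H(v_3,v_0)=H(v_3,v_1)\ne H(v_3,v_2)$, the same possibility holds for both $i$. Either one gives $H(v_2,v_0)=H(v_2,v_1)$, a contradiction.

Next we choose a prime solid set $P$ with at most four vertices. If $H$ has an induced path $a\to b\to c$, we take it. Otherwise $H$ is a prime partial order. A partial order without an induced path $a\to b\leftarrow c\to d$ is series-parallel \cite{vtl}, so $H$ has such a path, and we take that. Fix an ordered non-edge $g$ of $P$. For each vertex $v$, choose a set $C_v\ni v$ of at most five vertices such that the closure of $P$ in $P\cup C_v$ contains $v$. A chain from $P$ to $v$ provides one.

Let $e=uv$ be an active pair. There is $p\in P$ such that every module of a set containing $P+u$ which contains $u$ and $p$ also contains $P$. If $u\in P$, take any $p\ne u$. If $u\notin P$, take $p$ such that some vertex of $P$ splits $up$. Such a $p$ exists, since otherwise any two vertices of $P$ would form a module of $P$.

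If $e$ is a non-edge, let $F_e$ be a chain from $e$ to $p$, with $p$ omitted. If $e$ is an arc of an induced directed path $T$ on three vertices, then $T$ is solid. In that case let $F_e$ consist of the third vertex of $T$ and a chain from $T$ to $p$, with $p$ omitted. (The chain is empty if $p$ is already in $e$ or $T$.) In both cases $|F_e|\le7$. Put
\[Y_e=P\cup C_u\cup C_v\cup F_e.\]
The pairs $e$ and $g$ are active in $Y_e$, and the closure of each contains the other. By Lemma~\ref{rigid}, they are in the same class of $Y_e$.

If $e$ and $f$ are linked, then $|Y_e\cup Y_f|\le4+3\cdot5+2\cdot7=33$. Suppose that $|V|\ge34$, so that all these sets are good. For each active pair $e=uv$, let $\sigma(u,v)$ be the common value on $(u,v)$ of all signings of $Y_e$ in which $g$ has sign $1$. Give the other pairs arbitrary signs. For linked $e$ and $f$, take a signing of $Y_e\cup Y_f$ in which $g$ has sign $1$. It agrees with $\sigma$ on both $e$ and $f$. So $\sigma$ is a signing of $H$, a contradiction. \qed

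\begin{lem}\label{pathcase}
If $H$ contains a thread $Q$ which is a path, then $H$ is a tent.
\end{lem}
\pf Let $Z$ be the set of vertices outside $Q$ which are adjacent to $Q^\circ$. Call $v\notin Z$ {\em plain} if $H(z,v)=H(z,q_3)$ for all $z\in Z$. Let $C$ and $C'$ be the components of $H-Z-q_3$ containing $q_2$ and $q_4$. They are distinct, since $H$ has no induced hole.

Take a good ordering of $H-q_3$. By Proposition~\ref{basic}(a), the components of $H-Z-q_3$ do not interleave. Assume that $C$ precedes $C'$, and let $M$ be the union of the components between them. By Proposition~\ref{basic}(c), every vertex outside $Z\cup Q^\circ$ which lies between $q_2$ and $q_4$ is plain. In particular, all vertices of $M$ are plain.

Suppose that $M$ contains a vertex $w$, and that $C$ and $C'$ both contain vertices which are not plain. Take shortest paths from $q_2$ in $C$ and from $q_4$ in $C'$ to such vertices $l$ and $r$. With $q_3$ they form an induced path from $l$ to $r$ whose interior is plain. Choose $z,z'\in Z$ witnessing that $l$ and $r$ are not plain, with $z=z'$ if possible. The path and $w,z,z'$ induce one of the oriented graphs of Lemma~\ref{tents}. As it is bad, it is all of $H$, and $H$ is a tent.

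Suppose that this does not happen. We show that the ordering can be chosen so that
\begin{equation}\label{arrange}
M=\emptyset,\qquad C\setminus\{q_1,q_2\}\mbox{ precedes }q_2,\qquad C'\setminus\{q_4,q_5\}\mbox{ follows }q_4.
\end{equation}
The set $C\setminus\{q_1,q_2\}$ is connected and lies on one side of $q_2$. If it contains a vertex which is not plain, then it precedes $q_2$. Otherwise $C\cup M$ is a module of $H-q_3$. By Proposition~\ref{subst}, we may then move it to the position of $q_2$, listing first $M$ and then $C$, with $C$ reversed if necessary. This gives the first two conditions. Treating $C'$ in the same way gives (\ref{arrange}).

Let $\tau$ be the signing of this ordering. Define $\sigma(q_i,q_j)=1$ for $i<j$, and $\sigma(v,q_3)=\tau(v,q_2)$ for $v\notin Q$. Let $\sigma=\tau$ on all other pairs. The links in triples inside $Q$, and in triples with at most one vertex in $Q$, are respected. Consider $\{v,q_i,q_j\}$ with $v\notin Q$ and $i<j$.

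If $q_i,q_j\in Q^\circ$, there is a link only when $v\notin Z$. Then $\sigma(v,\cdot)$ is constant on $Q^\circ$ by (\ref{arrange}). If $i=0$ and $j\geq2$, or $j=6$ and $i\le4$, then $\sigma$ agrees with $\tau$ on the triple, with $q_2$ standing in for $q_3$.

By symmetry, only $\{v,q_0,q_1\}$ remains. The pair $q_0q_1$ is linked in it only if it induces a directed path, and we show that then $q_0\prec q_1$. If $q_0$ is the middle of the path, then $v\in C\setminus\{q_1,q_2\}$. So $v\prec q_2$, and hence $v\prec q_1$. If $q_1$ is the middle, then $v\in Z$. As $q_0\prec q_2$ and $q_0$ has no neighbour in $\{v,q_2\}$, we get $q_0\prec v$. In both cases $q_0\prec q_1$ by Proposition~\ref{basic}(b).

Thus $\sigma$ is a signing of $H$, a contradiction. \qed

\begin{lem}\label{zigzagcase}
If $H$ contains a thread $Q$ which is a zigzag, then $H$ is a closed zigzag.
\end{lem}
\pf Put $e=q_1q_2$ and $f=q_4q_5$. Both are active in $Q-q_3$. We claim that every signing $\tau$ of $H-q_3$ satisfies
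\begin{equation}\label{wrong}
\tau(q_1,q_2)=\tau(q_4,q_5).
\end{equation}
Suppose not. Then the signs of $e$ and $f$ extend to an alternating signing of $Q^\circ$. Use it on the pairs inside $Q^\circ$, give $(v,q_3)$ the sign $\tau(v,q_2)$ for $v\notin Q^\circ$, and use $\tau$ elsewhere.

Only triples with exactly two vertices in $Q^\circ$ need checking. If the third vertex is in $Q$, then only $\{q_0,q_1,q_2\}$ and $\{q_4,q_5,q_6\}$ carry links, and their signs are unchanged. If the third vertex $v$ is not in $Q$, there is a link only when $v$ has no neighbour in $Q^\circ$. It is respected because $Q^\circ-q_3$ is connected. So $H$ has a signing, a contradiction. This proves (\ref{wrong}). In particular, $e$ and $f$ are in the same class of $H-q_3$.

Let $N^+$, $N^-$ and $N^0$ be the sets of out-neighbours, in-neighbours and non-neighbours of $q_3$ outside $Q^\circ$.

\medskip
{\bf Claim:} Let $Y\supseteq Q$. Suppose that, in $Y-q_3$, the closure of $f$ meets $N^-\cup N^0$ and the closure of $e$ meets $N^+\cup N^0$. Then $Y=V$.

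{\bf Proof of Claim.} If $y\in N^-\cup N^0$, then $q_2$ splits $\{y,q_4\}$. Also $q_1$ splits $\{q_2,q_4\}$. So the closure of $f$ contains $e$, and symmetrically the closure of $e$ contains $f$. By Lemma~\ref{rigid}, every signing of $Y-q_3$ satisfies (\ref{wrong}). This contradicts alternation on $Q$, so $Y$ is bad and $Y=V$. \qed

\medskip
Compute the sets $f^{(i)}$ in $H-q_3$. They eventually contain $e$, but $q_1$ and $q_2$ dominate all of $f\cup N^+$. So there is a least $j$ such that $f^{(j+1)}$ contains a vertex $z\in N^-\cup N^0$, and then $f^{(j)}\subseteq f\cup N^+$. As $f^{(1)}=f+q_6$, we have $j\geq1$. Take a chain $r_1,\dots,r_j,z$ from $f$ to $z$, where $r_1=q_6$, and put $r=r_j$. Then $q_1,\dots,q_5,r_1,\dots,r_j$ is a zigzag and $H(z,r)\neq H(z,q_3)$. No vertex of $N^-\cup N^0$ splits $f\cup\{r_1,\dots,r_{j-1}\}$.

Symmetrically, there is a zigzag $l_h,\dots,l_1,q_1,\dots,q_5$ with $l_1=q_0$ and all $l_i\in N^-$. Putting $l=l_h$, there is $z'\in N^+\cup N^0$ with $H(z',l)\ne H(z',q_3)$. No vertex of $N^+\cup N^0$ splits $e\cup\{l_1,\dots,l_{h-1}\}$.

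It follows that $l_a\to r_b$ whenever $(a,b)\ne(h,j)$. By acyclicity, either $l\to r$ or $lr$ is a non-edge. Let $U$ be the sequence $l_h,\dots,l_1,q_1,\dots,q_5,r_1,\dots,r_j$. If $lr$ is a non-edge, then $l$ splits $\{q_4,r\}$ and $r$ splits $\{q_2,l\}$. The Claim gives $V=U$, so $H$ is constructed from row 1 of Table~\ref{cores}.

Suppose that $l\to r$. Then $U$ is a zigzag and $z,z'\notin U$. The Claim gives $V=U\cup\{z,z'\}$.

If $z\in N^0$, then its only neighbours in $U$ are $r$ and possibly $l$. If $l$ is a neighbour, then the Claim gives $V=U+z$, so $z=z'$.

If $z\in N^-$, then $zr$ is a non-edge by acyclicity, and $z$ dominates $Q^\circ$ and $r_1,\dots,r_{j-1}$. Suppose that $z$ fails to dominate some $l_a$. Then the closure of $e$ in $U+z-q_3$ contains $z$, and hence $r$. The Claim gives $z=z'$, which is impossible as $z'\notin N^-$. So $z$ dominates $U-r$.

The symmetric statements hold for $z'$. Thus, with $p=q_3$, both ends have one of the kinds $\alpha,\beta,\gamma$, and neither has kind $\gamma$ if $z=z'$. The set $\{l,p,r,z,z'\}$ is a proper subset of $V$, so it is good. We check that it is a core. The configurations missing from Table~\ref{cores} and its mirror image are the following.
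\begin{itemize}
\item Either $z=z'$ with kinds $\beta,\beta$, or $z'\to z$ with kinds $\alpha,\gamma$ or $\gamma,\alpha$ or $\gamma,\gamma$. These contain a directed triangle.
\item Either $z'\to z$ with kinds $\alpha,\alpha$, or $z$ and $z'$ are adjacent with kinds $\beta,\beta$. Up to reversal, Proposition~\ref{basic}(b) forces $l\prec z'\prec z\prec r$ or $z'\prec l\prec r\prec z$, respectively. Now $z$ avoids $l\to p$ and $z'$ avoids $p\to r$, so $z'\prec p\prec z$. But $p$ avoids the arc joining $z$ and $z'$.
\end{itemize}
All of these are bad. Hence $H$ is constructed from a core in every case, and it is a closed zigzag by Lemma~\ref{zigzags}. \qed

\medskip
Proposition~\ref{holes} and Lemmas~\ref{tents}, \ref{zigzags}, \ref{small}, \ref{pathcase} and \ref{zigzagcase} together give our main theorem.

\begin{thm}\label{main}
The following statements are equivalent for a semicomplete digraph $D$ with at least $34$ vertices:
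\begin{enumerate}
\item $D$ is a minimal forbidden subdigraph of comparability digraphs;
\item the complement of $D$ is a hole, a tent or a closed zigzag.
\end{enumerate}
The second statement implies the first for any number of vertices. \qed
\end{thm}

\begin{cor}
A semicomplete digraph is a comparability digraph if and only if all its induced subdigraphs with at most $33$ vertices are comparability digraphs and its complement contains no induced hole, tent or closed zigzag. \qed
\end{cor}

\begin{cor}\label{count}
Up to isomorphism, there are $\Theta(2^n)$ semicomplete minimal forbidden subdigraphs with $n$ vertices.
\end{cor}
\pf Each member of the three families is specified by a binary word of length at most $n$ and a bounded amount of further data. Conversely, the tents with $z=z'$, $s=1$ and $t=0$ give at least $2^{n-4}$ isomorphism types when $n\geq7$. \qed

\section{Forbidden subdigraphs of general digraphs}
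\label{general}

We now drop the assumption of semicompleteness and return to the digraph $D$ itself. Every proper induced subdigraph of a minimal forbidden subdigraph is a comparability digraph. We show that there is no other restriction.

\begin{thm}\label{universal}
Every comparability digraph $D$ with $n\geq1$ vertices is an induced subdigraph of a minimal forbidden subdigraph with at most $2n+5$ vertices. If $D$ has no symmetric arcs, then the latter can be chosen without symmetric arcs.
\end{thm}
\pf Let $v_1,\dots,v_n$ be a comparability ordering of $D$. Form $D'$ by adding vertices $t_0,\dots,t_n,a,b,c,d$ and the following arcs:
\begin{itemize}
\item $v_ic$ and $ct_j$ for all $i$ and $j$;
\item $v_it_j$ whenever $j\notin\{i-1,i\}$;
\item $t_0a$, $ab$, $t_nb$ and $bd$.
\end{itemize}
Call a directed path $xyz$ {\em open} if $xz$ is not an arc. An ordering is a comparability ordering exactly when the middle vertex of an open path never lies between its ends.

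Suppose that $D'$ has a comparability ordering. The open paths $v_ict_{i-1}$ and $v_ict_i$ put all the $t_j$ on one side of $c$, say after it. The open paths $ct_0a$, $t_0ab$, $abd$ and $t_nbd$ give in turn $a\prec t_0$, $a\prec b$, $d\prec b$ and $t_n\prec b$. Then $c\prec t_n\prec b$, although $ct_nb$ is open. So $D'$ is not a comparability digraph.

To order $D'-v_i$, take the sequence
\[t_0,\ b,\ a,\ d,\ v_1,\ t_1,\ v_2,\ t_2,\ \dots,\ v_n,\ t_n\]
and put $c$ in place of $v_i$. We check the open paths according to their middle vertex. The vertices $t_0$ and $t_n$ are first and last. The paths $t_0ab$, $abd$ and $t_nbd$ are placed correctly. Open paths inside $D$ are placed correctly by assumption. Every other open path has its middle vertex in $V(D)+c$ and has ends $v_h$ and $t_j$ with $j\in\{h-1,h\}$. No vertex of $V(D)+c$ lies between such ends. So $D'-v_i$ is a comparability digraph.

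Hence every minimal forbidden subdigraph induced in $D'$ contains all of $v_1,\dots,v_n$. None of the added arcs is symmetric. \qed

\begin{cor}\label{many}
There are $2^{\Omega(n^2)}$ non-isomorphic minimal forbidden subdigraphs with at most $n$ vertices, even among oriented graphs.
\end{cor}
\pf An oriented graph in which every vertex is a source or a sink is a comparability digraph. There are at least $2^{\lfloor m^2/4\rfloor}/m!$ non-isomorphic such digraphs with $m$ vertices. A digraph with at most $2m+5$ vertices has at most $2^{2m+5}$ induced subdigraphs. Now apply Theorem~\ref{universal}. \qed

\section{Concluding remarks and open problems}
\label{conclusion}

Two vertices of a digraph are non-adjacent, joined by one arc, or joined by two arcs. Excluding one of these possibilities gives semicomplete digraphs, graphs, or oriented graphs. In the first two classes the large minimal forbidden subdigraphs form a few explicit families, by Theorem~\ref{main} and by Gallai's theorem. In the third class they are universal, by Theorem~\ref{universal}.

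Theorem~\ref{main} also applies beyond semicomplete digraphs. Huang and Ye \cite{hy} proved that every weakly quasi-transitive digraph is obtained by repeated substitution from transitive oriented graphs, symmetric digraphs and semicomplete digraphs. This class contains the quasi-transitive and the extended semicomplete digraphs. Transitive oriented graphs are comparability digraphs, and substitution preserves comparability as in Proposition~\ref{subst}. So a weakly quasi-transitive minimal forbidden subdigraph with at least 34 vertices is either a graph from Gallai's list or the complement of a hole, a tent or a closed zigzag.

What remains of the semicomplete problem is finite. The number 33 comes from a simple count in Lemma~\ref{small} and is probably far too large. In Gallai's list, the graphs outside the infinite families have at most seven vertices.

\begin{prob}
Is every obstruction with at least nine vertices a hole, a tent or a closed zigzag? List the obstructions outside these three families.
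\end{prob}

The forbidden subdigraph characterization of semicomplete chordal digraphs extends to locally semicomplete digraphs \cite{hy}. This suggests the following problem.

\begin{prob}
Determine the locally semicomplete minimal forbidden subdigraphs of comparability digraphs.
\end{prob}

\end{document}
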